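\documentclass{scrartcl}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}

\title{Hilbert--Schmidt Deformations of Regular Representations of Finitely Generated Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
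We study unitary representations of an infinite finitely generated group
which differ from the regular representation $\la$ by Hilbert--Schmidt operators.
We prove that, if the first $\ell^2$-Betti number is positive or the group is
virtually $\Z$ or $\Z^2$, then $\la$ has an analytic deformation of this kind
which is disjoint from $\la$ at every nonzero value of the parameter.
For all other groups, a wave operator shows that every Hilbert--Schmidt
perturbation contains $\la$. This answers a question of Gamm and Thom.
A corresponding dichotomy is obtained for each Schatten class $\Sc_p$ with $2\le p<\infty$.
For free groups and surface groups the deformed representations
can be taken to be irreducible.
\end{abstract}

\section{Introduction}
Given a unitary representation of a group, one may ask how much of it
survives when the operators are changed by elements of a small operator ideal.
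For the regular representation of $\Z$ the answer is classical.
Trace class perturbations preserve the absolutely continuous part,
by the Kato--Rosenblum theorem, while an arbitrarily small Hilbert--Schmidt
perturbation can remove it, by the Weyl--von Neumann theorem.
See \cite[Chapter X]{Ka}.

The case of $\Z^d$, that is, of $d$ commuting operators, was settled by
Voiculescu \cite{V1}. For $d\ge 2$ the absolutely continuous part can be removed
within the Schatten class $\Sc_p$ iff $p\ge d$. The obstruction is his
quasicentral modulus. For the regular representation of a general group
he related the vanishing of this modulus to $p$-parabolicity of the
Cayley graph, see \cite{V2}. It does not vanish when the group is non-amenable.

For free groups, an analytic family of representations passing through the regular
representation $\la$ was constructed by Pytlik and Szwarc \cite{PS}.
Recently Gamm and Thom \cite{GT} studied Hilbert--Schmidt deformations of $\la$ by means
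of $\ell^2$-cohomology. They note that the Pytlik--Szwarc representations are
equivalent to $\la$ for small values of the parameter, and that this remains true
for deformations coming from cocycles with values in $\ell^2(F_k)\otimes\C[F_k]$.
In \cite[Remark 6.5]{GT} they ask whether it is true for all unitary Hilbert--Schmidt
deformations of the regular representation of a free group.
They raise the same question for surface groups and for a wider class of groups.

We answer this question for all infinite finitely generated groups $\G$.
The results are as follows.
\begin{enumerate}
\item[1)] If $\G$ carries an unbounded function whose gradient lies in $\ell^p$,
$1<p<\infty$, then $\la$ has an analytic $\Sc_p$-deformation $(\rho_t)_{t\in\R}$
such that $\rho_t$ is disjoint from $\la$ for all $t\ne0$
(Theorem \ref{thm:singular}). If $\G$ carries no such function and $p\ge2$, then
every $\Sc_p$-perturbation of $\la$ is the sum of $\la$ and a representation
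disjoint from $\la$ (Theorem \ref{thm:wave}).
\item[2)] All sufficiently small Hilbert--Schmidt perturbations of $\la$ are equivalent
to $\la$ iff $\G$ is non-amenable and its first $\ell^2$-Betti number $\beta_1^{(2)}(\G)$
vanishes (Theorem \ref{thm:HS}). Thus the answer is negative for free groups and
surface groups. For these groups $\rho_t$ can even be irreducible for all $t\neq 0$
(Theorem \ref{thm:irr} and Section \ref{sec:free}).
\end{enumerate}

Several ingredients are adapted from the commutative theory.
The singular vectors are noncommutative Riesz products with random phases.
Singularity is detected by a parallel sum, as in Ando's Lebesgue decomposition
\cite{An}, and is obtained from Baire's theorem, as in \cite{Si}.
Functions on $\G$ with small gradient give operators which almost commute with $\la$,
as in Voiculescu's work. The new step is to combine such functions with right
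convolutions. This requires only that distant finite sets can be separated
from each other at small cost, and so it applies to many non-amenable groups.

Notation is fixed in Section \ref{sec:setup}.
Section \ref{sec:dir} treats functions with gradient in $\ell^p$, and
Section \ref{sec:test} contains a general method for producing analytic deformations.
The main theorems are proved in Section \ref{sec:main}, and
Section \ref{sec:ex} applies them to some particular groups.

\section{Setup}\label{sec:setup}
Throughout the paper,
\begin{itemize}
\item $\G$ is an infinite group with a finite symmetric generating set $S$,
\item $\la$ is the left regular representation on $\ell^2\G$, $\la(g)\de_x=\de_{gx}$,
\item $1<p<\infty$, and $p'$ is the conjugate exponent, and
\item $\Sc_p$ is the Schatten class on $\ell^2\G$, with norm $\|\cdot\|_{\Sc_p}$.
\end{itemize}
We regard the group algebra $\C\G$ as a subspace both of $\ell^2\G$ and of the
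full group $C^*$-algebra $C^*(\G)$. The canonical trace is
$\tau(a)=\langle\la(a)\de_e,\de_e\rangle$. We write $g\to\infty$ when $g$
leaves every finite subset of $\G$. For a bounded operator $K$ on $\ell^2\G$ put
\[\ka(K)=\max_{s\in S}\big\|[K,\la(s)]\big\|_{\Sc_p}\in[0,\infty].\]

\begin{definition}
An \emph{$\Sc_p$-perturbation} of $\la$ is a unitary representation $\rho$ on $\ell^2\G$
such that $\rho(g)-\la(g)\in\Sc_p$ for all $g\in\G$. Its \emph{size} is
$\max_{s\in S}\|\rho(s)-\la(s)\|_{\Sc_p}$.
An \emph{analytic $\Sc_p$-deformation} of $\la$ is a family $(\rho_t)_{t\in\R}$ of
$\Sc_p$-perturbations such that $\rho_0=\la$ and each map $t\mapsto\rho_t(g)-\la(g)$
extends to an entire function with values in $\Sc_p$.
\end{definition}

It is enough to check these conditions for $g\in S$.

\begin{definition}
A unitary representation is \emph{singular} if it is disjoint from $\la$,
that is, if there is no nonzero bounded intertwiner between it and $\la$.
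\end{definition}

For $u:\G\to\R$ put $\nabla u(s,x)=u(sx)-u(x)$. The space of
\emph{$p$-Dirichlet functions} is
\[D_p=\{u:\G\to\R \;:\; \nabla u\in\ell^p(S\times\G)\}.\]
It does not depend on $S$, and the seminorm $\|\nabla u\|_p$ is invariant under
right translations. Put
\[|g|=\sup\big\{|u(g)-u(e)|\;:\;\|\nabla u\|_p\le1\big\}.\]
This is at most the word length of $g$. By right invariance,
\begin{equation}\label{eq:length}
|xy^{-1}|=\sup\big\{|u(x)-u(y)|\;:\;\|\nabla u\|_p\le1\big\},
\end{equation}
so that $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$.
If $D_p$ contains an unbounded function, then $|\cdot|$ is unbounded.

\section{Dirichlet functions}\label{sec:dir}

\subsection{Limits at infinity}
\begin{proposition}\label{prop:bounded}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every function in $D_p$ is bounded.
\item[(b)] There is a real $\theta\in\ell^{p'}(S\times\G)$ such that, for each $u\in D_p$,
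the number
\begin{equation}\label{eq:theta}
u(g)-\sum_{s,x}\theta(s,x)\nabla u(s,xg)
\end{equation}
is independent of $g\in\G$.
\item[(c)] The finitely supported functions are dense in $D_p$, and they satisfy
$|u(e)|\le C\|\nabla u\|_p$ for some constant $C$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (a). The gradient identifies $D_p/\R$ with a closed subspace of
$\ell^p(S\times\G)$, so this quotient is a reflexive Banach space.
Consider the linear functionals $m$ on $D_p$ such that $u\mapsto u(e)-m(u)$ is
bounded with respect to $\|\nabla u\|_p$. They form an affine space over $(D_p/\R)^*$,
on which right translations act by affine isometries.
The point evaluations form an orbit, which is bounded by (a) and the
uniform boundedness principle. By the Ryll-Nardzewski theorem there is a fixed point $m$.
By the Hahn--Banach theorem, $u(e)-m(u)=\sum\theta(s,x)\nabla u(s,x)$
for some $\theta\in\ell^{p'}$. Applying this to $x\mapsto u(xg)$ we find that
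\eqref{eq:theta} equals $m(u)$. This proves (b).

Assume (b). The sum in \eqref{eq:theta} is at most $\|\theta\|_{p'}\|\nabla u\|_p$
in absolute value, and it tends to zero as $g\to\infty$.
Hence $u$ has a limit $c$ at infinity, and $|u(e)-c|\le\|\theta\|_{p'}\|\nabla u\|_p$.
This gives the inequality in (c). For density we may assume $c=0$.
Let $u_\ep=\max(-\ep,\min(u,\ep))$. Then $u-u_\ep$ has finite support,
and $\|\nabla u_\ep\|_p\to0$ as $\ep\to0$ by dominated convergence.

Assume (c). By right invariance, $|u(g)-u(e)|\le2C\|\nabla u\|_p$ for finitely supported $u$.
By density this holds for all $u\in D_p$, which proves (a).
\end{proof}

\begin{corollary}\label{cor:limit}
Assume that every function in $D_p$ is bounded. Let $F$ be a map from $\G$ to a Hilbert
space such that $\sum_{s,x}\|F(sx)-F(x)\|^p<\infty$.
Then $F(g)$ converges in norm as $g\to\infty$.
\end{corollary}
\begin{proof}
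The series $G(g)=\sum_{s,x}\theta(s,x)\big(F(sxg)-F(xg)\big)$ converges absolutely,
and $\|G(g)\|\to0$ as $g\to\infty$. Applying (b) to the functions
$\operatorname{Re}\langle F(\cdot),\zeta\rangle$ shows that $F-G$ is constant.
\end{proof}

\subsection{Rotations which almost commute with $\la$}
Right convolution by $b\in\C\G$ commutes with $\la$, but it is usually not unitary.
We show that, when the support of $b$ is sparse, it agrees on a given finite set
with a unitary operator which almost commutes with $\la$. We consider elements
\begin{equation}\label{eq:b}
b=N^{-1/2}\sum_{i=1}^N z_ig_i,\qquad g_i\in\G,\quad z_i\in\C,\quad |z_i|=1.
\end{equation}

\begin{proposition}\label{prop:rot}
Let $F\subseteq\G$ be finite and nonempty, let $N\ge1$ and let $\ep>0$.
There is a number $M$ with the following property.
Suppose that $g_0=e,g_1,\ldots,g_N$ satisfy $|g_ig_j^{-1}|\ge M$ for $i\ne j$,
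and let $b$ be as in \eqref{eq:b}. Then there is a skew-adjoint operator $K$ such that
\[\|K\|\le2,\qquad\ka(K)\le\ep,\qquad e^K\xi=\xi b\quad\text{for all $\xi$ supported in $F$.}\]
\end{proposition}
\begin{proof}
Put $r=\max_{x\in F}|x|$ and take $M>2r$. Let $E$ be the union of the sets
$Fg_ig_j^{-1}$, where $0\le i,j\le N$ and $i\ne j$.
For $x\in F$ and $y\in E$ we have $|yx^{-1}|\ge M-2r$. By \eqref{eq:length}
and truncation there is $u_{xy}:\G\to[0,1]$ with
\[u_{xy}(x)=1,\qquad u_{xy}(y)=0,\qquad\|\nabla u_{xy}\|_p\le 2/(M-2r).\]
The function $u=\max_{x\in F}\min_{y\in E}u_{xy}$ equals $1$ on $F$ and $0$ on $E$.
Moreover $|\nabla u|\le\sum_{x,y}|\nabla u_{xy}|$, so
\begin{equation}\label{eq:energy}
\|\nabla u\|_p\le 2(\# F)^2N(N+1)/(M-2r).
\end{equation}
We also write $u$ for the corresponding multiplication operator.
Since $[u,\la(s)]\de_x=\nabla u(s,x)\de_{sx}$, we have $\ka(u)\le\|\nabla u\|_p$.

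Let $B\xi=\xi b$. Then $B$ and $B^*$ commute with $\la$, and $\|B\|\le\sqrt N$.
Hence the skew-adjoint operator $K_0=Bu-uB^*$ satisfies
$\ka(K_0)\le2\sqrt N\|\nabla u\|_p$.
If $\xi$ is supported in $F$, then $B\xi$, $B^*\xi$ and $B^*B\xi-\xi$ are supported in $E$.
Therefore
\begin{equation}\label{eq:rot}
K_0\xi=B\xi,\qquad K_0B\xi=-\xi.
\end{equation}

It remains to reduce the norm. Fix a smooth, compactly supported $f:\R\to[-2,2]$ with
$f(\pm1)=\pm\pi/2$, and put $H=-iK_0$ and $K=if(H)$.
By \eqref{eq:rot}, the span of $\xi$ and $B\xi$ is invariant under $H$, and $H^2=1$ there.
So $K=(\pi/2)K_0$ on this span, which gives $e^K\xi=B\xi$.
Finally, write $f(H)=\int\hat f(t)e^{itH}dt$. Since $\ka(e^{itH})\le|t|\ka(H)$, we get
$\ka(K)\le\ka(K_0)\int|t\hat f(t)|dt$. By \eqref{eq:energy} this is at most $\ep$
when $M$ is large.
\end{proof}

\section{Test functions and analytic deformations}\label{sec:test}

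\subsection{Detecting singularity and irreducibility}
For a unitary representation $\rho$ on $\ell^2\G$ and vectors $\xi,\zeta\in\ell^2\G$, define
\begin{align}
\Phi(\rho,\xi)&=\inf_a\Big(\|\rho(a)\xi\|^2+\|\de_e-\la(a)\de_e\|^2\Big),\\
\Psi(\rho,\xi,\zeta)&=\inf_a\|\rho(a)\xi-\zeta\|,
\end{align}
where $a$ runs over the closed unit ball of $C^*(\G)$.
Taking $a=0$ shows that $0\le\Phi\le1$. On unit vectors, $\Phi$ is $2$-Lipschitz in $\xi$,
and $\Psi$ is $1$-Lipschitz in each of $\xi$ and $\zeta$. For unitary $V$ we have
\[\Phi(V^*\la V,\xi)=\Phi(\la,V\xi),\qquad\Psi(V^*\la V,\xi,\zeta)=\Psi(\la,V\xi,V\zeta).\]

\begin{proposition}\label{prop:detect}
If $\Phi(\rho,\de_x)=0$ for all $x\in\G$, then $\rho$ is singular.
If $\Psi(\rho,\xi,\zeta)=0$ for all $\xi,\zeta$ in a dense subset of the unit sphere,
then $\rho$ is irreducible.
\end{proposition}
\begin{proof}
Let $T$ be a bounded intertwiner from $\rho$ to $\la$, and let $x\in\G$.
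Choose $a_n\in\C\G$ such that $\rho(a_n)\de_x\to0$ and $a_n\to\de_e$ in $\ell^2\G$.
Then $\la(a_n)T\de_x=T\rho(a_n)\de_x\to0$. On the other hand, $\la(a_n)T\de_x$ is the
convolution of $a_n$ with $T\de_x$, so it tends to $T\de_x$ pointwise by the
Cauchy--Schwarz inequality. Thus $T\de_x=0$ for all $x$.

Under the second hypothesis, $\Psi(\rho,\xi,\zeta)=0$ for all unit vectors $\xi,\zeta$,
by continuity. Hence every nonzero vector is cyclic.
\end{proof}

\subsection{An averaging inequality}
Let $\xi\in\C\G$, and put $X=\xi\xi^*$ and $R=(1+X)^{-1}\in C^*(\G)$.
For $a\in C^*(\G)$ we have
\[\|\la(a)\xi\|^2+\|\de_e-\la(a)\de_e\|^2=\tau\big((a-R)(1+X)(a-R)^*\big)+1-\tau(R).\]
Since $\|R\|\le1$, it follows that
\begin{equation}\label{eq:Phi}
\Phi(\la,\xi)=1-\tau(R)=\tau(\xi^*R\xi).
\end{equation}

\begin{proposition}\label{prop:gain}
Let $\xi\in\C\G$ be a unit vector with $\Phi(\la,\xi)\ge\beta>0$. Let $N\ge2/\beta^2$
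and let $g_1,\ldots,g_N\in\G$ be arbitrary. Then the numbers $z_i$ in \eqref{eq:b}
can be chosen so that
\[\Phi(\la,\xi b)\le\Phi(\la,\xi)-2N^{-3}.\]
\end{proposition}
\begin{proof}
Let the $z_i$ be independent and uniformly distributed on the unit circle. Put
\[d=bb^*-1=\frac1N\sum_{i\ne j}z_i\overline{z_j}\,g_ig_j^{-1},\qquad
D=\xi d\xi^*,\qquad R_b=(1+X+D)^{-1}.\]
Then $\E D=0$, and $\Phi(\la,\xi b)=1-\tau(R_b)$ by \eqref{eq:Phi}.
The resolvent identity, used twice, gives
\[R_b=R-RDR+RDR_bDR.\]
From $bb^*\le N$ we get $1+X+D\le N(1+X)$, and hence $R_b\ge R/N\ge R^2/N$.
With $f=\xi^*R^2\xi$ we obtain
\[\Phi(\la,\xi)-\E\,\Phi(\la,\xi b)=\E\,\tau(RDR_bDR)
\ge\frac1N\E\,\tau(RDR^2DR)=\frac1N\E\,\tau(dfdf).\]
Put $f_i=g_i^{-1}fg_i$. Averaging over the $z_i$ gives
\[N^2\,\E\,\tau(dfdf)=\sum_{i\ne j}\tau(f_if_j)
=\tau\Big(\big(\textstyle\sum_if_i\big)^2\Big)-N\tau(f^2)
\ge N^2\tau(f)^2-N\tau(f).\]
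Here we used that $0\le f\le1$, which holds because $\|f\|=\|RXR\|\le1$.
By \eqref{eq:Phi} and the Cauchy--Schwarz inequality,
$\beta^2\le\tau(\xi^*R\xi)^2\le\tau(f)$. Thus $N\tau(f)\ge2$, and so
$N^2\tau(f)^2-N\tau(f)\ge2$. The required inequality therefore holds on average,
and hence for some choice of the $z_i$.
\end{proof}

\subsection{Inner paths}
By an \emph{inner path} we mean a finite product
\[U(t)=e^{tK_m}\cdots e^{tK_1},\qquad t\in\C,\]
where the $K_j$ are given bounded skew-adjoint operators with $\ka(K_j)<\infty$. Put
\[L(U)=\sum_j\|K_j\|,\qquad c(U)=\sum_j\ka(K_j),\qquad\rho^U_t=U(t)^{-1}\la\, U(t).\]
For real $t,t'$ the operator $U(t)$ is unitary, and
\begin{equation}\label{eq:lip}
\|U(t)-U(t')\|\le L(U)|t-t'|.
\end{equation}
Since $\ka(K^n)\le n\|K\|^{n-1}\ka(K)$, the family $\rho^U$ is an analytic $\Sc_p$-deformation
of $\la$, and $\ka(U(t))\le|t|c(U)e^{|t|L(U)}$.
Consequently, if $W$ is another inner path, then
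\begin{equation}\label{eq:close}
\big\|\rho^{UW}_t(s)-\rho^W_t(s)\big\|_{\Sc_p}\le|t|\,c(U)\,e^{2|t|(L(U)+L(W))}
\qquad\text{for $s\in S$, $t\in\C$.}
\end{equation}

\begin{definition}
A \emph{test function} is a nonnegative function $\Theta$ on the set of unitary
representations on $\ell^2\G$ which is upper semicontinuous with respect to
norm convergence on $S$, and satisfies
\[|\Theta(V^*\la V)-\Theta(W^*\la W)|\le2\|V-W\|\qquad\text{for all unitary $V,W$.}\]
It is \emph{erasable} if for each $\al>0$ there is $C\ge1$ such that the following holds.
For every unitary $V$ and every $\ep>0$ there is an inner path $U$ with
\[L(U)\le C,\qquad c(U)\le\ep,\qquad\Theta(V^*\rho^U_1V)<\al.\]
\end{definition}

For fixed $a\in C^*(\G)$ the map $\rho\mapsto\rho(a)$ is norm continuous, as one sees by
approximating $a$ from $\C\G$. Hence $\Phi(\cdot,\xi)$ and $\Psi(\cdot,\xi,\zeta)$ are
test functions whenever $\xi,\zeta$ are unit vectors.

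\begin{proposition}\label{prop:baire}
Given countably many erasable test functions, there is an analytic $\Sc_p$-deformation
$(\rho_t)$ of $\la$ such that all of them vanish at $\rho_t$ for every real $t\ne0$.
\end{proposition}
\begin{proof}
Identify a deformation with the entire function $t\mapsto(\rho_t(s)-\la(s))_{s\in S}$.
Let $\X$ be the closure of the set of all $\rho^U$ in the Fr\'echet space of entire functions
$\C\to(\Sc_p)^S$, with the topology of locally uniform convergence.
Unitarity for real $t$, the relations of $\G$ and the condition $\rho_0=\la$ pass to limits.
Thus $\X$ is a completely metrizable space consisting of analytic $\Sc_p$-deformations.

Let $\Theta$ be one of the test functions and let $k\ge1$ be an integer.
For compact $J\subseteq\R$ put
\[O(J)=\{\rho\in\X\;:\;\Theta(\rho_t)<1/k\text{ for all }t\in J\}.\]
This set is open, because $(\rho,t)\mapsto\Theta(\rho_t)$ is upper semicontinuous.
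Let $I=\{t\in\R:1/k\le|t|\le k\}$. By Baire's theorem it suffices to show that $O(I)$ is dense.

So let $W_0$ be an inner path and let $\mathcal N$ be an open neighborhood of $\rho^{W_0}$ in $\X$.
Let $C$ correspond to $\al=1/(3k)$, and put $L_n=L(W_0)+nkC$.
Since $\sum_{n\ge1} 1/L_n=\infty$, there are finitely many points $t_1,\ldots,t_m\in I$ such that
the intervals
\[I_n=[t_n-\al/L_n,\;t_n+\al/L_n],\qquad n=1,\ldots,m,\]
cover $I$. We construct inner paths $W_1,\ldots,W_m$ such that
\begin{equation}\label{eq:ind}
L(W_n)\le L_n,\qquad\rho^{W_n}\in\mathcal N\cap O(I_1\cup\cdots\cup I_n).
\end{equation}
Suppose that $W_{n-1}$ has been found. Apply erasability with $V=W_{n-1}(t_n)$ and some $\ep>0$
to get an inner path $U$, and put
\[W_n(t)=U(t/t_n)\,W_{n-1}(t).\]
Then $L(W_n)\le L_{n-1}+kC=L_n$ and $\Theta(\rho^{W_n}_{t_n})<\al$.
By \eqref{eq:lip} we get $\Theta(\rho^{W_n}_t)<3\al=1/k$ for all $t\in I_n$.
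The bound $L_n$ does not depend on $\ep$. Hence \eqref{eq:close} shows that
$\rho^{W_n}\to\rho^{W_{n-1}}$ in $\X$ as $\ep\to0$.
For small $\ep$, therefore, $\rho^{W_n}$ remains in the open set
$\mathcal N\cap O(I_1\cup\cdots\cup I_{n-1})$. This proves \eqref{eq:ind}.
In particular $\rho^{W_m}\in\mathcal N\cap O(I)$.
\end{proof}

\section{Description of the perturbations of the regular representation}\label{sec:main}
We treat separately the groups with and without unbounded Dirichlet functions.
We then specialize to $p=2$, and finally discuss irreducibility.

\subsection{Groups with an unbounded Dirichlet function}
\begin{theorem}\label{thm:singular}
Let $1<p<\infty$ and assume that $D_p$ contains an unbounded function.
Then $\la$ has an analytic $\Sc_p$-deformation $(\rho_t)$ such that $\rho_t$ is singular
for every real $t\ne0$.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:detect} and \ref{prop:baire}, it is enough to show that
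$\Phi(\cdot,\de_x)$ is erasable for each $x\in\G$.
Given $\al>0$, put $\beta=\al/2$, fix an integer $N\ge2/\beta^2$, and put $C=2N^3$.

Let $V$ be unitary and let $\ep>0$. Choose a unit vector $\xi_0\in\C\G$ with
$\|V\de_x-\xi_0\|\le\al/4$.
Suppose that we have a unit vector $\xi_{j-1}\in\C\G$ with $\Phi(\la,\xi_{j-1})\ge\beta$.
Let $M$ be given by Proposition \ref{prop:rot} for the support of $\xi_{j-1}$,
the integer $N$ and the number $\ep/N^3$.
Since $|\cdot|$ is unbounded and subadditive, there are $g_0=e,g_1,\ldots,g_N$ with
$|g_ig_l^{-1}|\ge M$ for $i\ne l$.
Choose $b$ by Proposition \ref{prop:gain}, and then $K_j$ by Proposition \ref{prop:rot}.
Then $\xi_j=e^{K_j}\xi_{j-1}=\xi_{j-1}b$ is a unit vector in $\C\G$, and
\[\Phi(\la,\xi_j)\le\Phi(\la,\xi_{j-1})-2N^{-3}.\]
Since $0\le\Phi\le1$, we reach $\Phi(\la,\xi_m)<\beta$ for some $m\le N^3$.
The path $U(t)=e^{tK_m}\cdots e^{tK_1}$ has $L(U)\le C$ and $c(U)\le\ep$, and
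\[\Phi(V^*\rho_1^UV,\de_x)=\Phi(\la,U(1)V\de_x)\le\Phi(\la,\xi_m)+\al/2<\al.\qedhere\]
\end{proof}

\subsection{Groups without unbounded Dirichlet functions}
\begin{theorem}\label{thm:wave}
Let $2\le p<\infty$ and assume that every function in $D_p$ is bounded.
Let $\rho$ be an $\Sc_p$-perturbation of $\la$, of any size. Then the strong limit
\[W=\lim_{g\to\infty}\rho(g)^{-1}\la(g)\]
exists and is an isometric intertwiner from $\la$ to $\rho$.
The restriction $\sigma$ of $\rho$ to the orthogonal complement of the range of $W$ is singular.
In particular $\rho\simeq\la\oplus\sigma$.
\end{theorem}
\begin{proof}
For $T\in\Sc_p$, Jensen's inequality and the assumption $p\ge2$ give
\begin{equation}\label{eq:jensen}
\sum_g\|T\de_g\|^p=\sum_g\langle|T|^2\de_g,\de_g\rangle^{p/2}
\le\sum_g\langle|T|^p\de_g,\de_g\rangle<\infty.
\end{equation}
Fix $x\in\G$ and put $F(g)=\rho(g)^{-1}\la(g)\de_x$. Then
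\[\|F(sg)-F(g)\|=\|(\la(s)-\rho(s))\de_{gx}\|.\]
By \eqref{eq:jensen} and Corollary \ref{cor:limit}, $F$ has a limit at infinity.
Hence $W$ exists, and it is an isometry. Replacing $g$ by $gh$ in the limit gives
$\rho(h)^{-1}W\la(h)=W$ for all $h\in\G$.

Now let $T$ be a bounded intertwiner from $\la$ to $\rho$ whose range is orthogonal to that of $W$.
Put $G(g)=\la(g)^{-1}\rho(g)T\de_e$. Then
\[\|G(sg)-G(g)\|=\|(\rho(s)-\la(s))T\de_g\|,\]
so $G(g)$ converges in norm to a vector $\zeta$, for the same reason as before.
We have $\|\zeta\|=\|T\de_e\|$. For every $\xi\in\ell^2\G$,
\[\langle\zeta,\xi\rangle=\lim_{g\to\infty}\langle T\de_e,\rho(g)^{-1}\la(g)\xi\rangle
=\langle T\de_e,W\xi\rangle=0.\]
Thus $T\de_e=0$, and $T=0$ because $\de_e$ is cyclic for $\la$.
\end{proof}

\begin{remark}
For $p\ge2$, the two theorems show that $\la$ has a singular $\Sc_p$-perturbation iff
$D_p$ contains an unbounded function. For $1<p<2$ we prove only that this condition
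is sufficient.
\end{remark}

\subsection{The Hilbert--Schmidt case}
We use the following known facts, in which $u$ ranges over the finitely supported functions.
\begin{enumerate}
\item[1)] The finitely supported functions are dense in $D_2$ iff $\beta_1^{(2)}(\G)=0$,
see \cite{BV}. This is the case when $\G$ is amenable \cite{CG}.
\item[2)] An inequality $|u(e)|\le C\|\nabla u\|_2$ holds iff $\G$ is transient.
By a theorem of Varopoulos, this is so iff $\G$ is not virtually $\Z$ or $\Z^2$, see \cite{Wo}.
\item[3)] An inequality $\|u\|_2\le C\|\nabla u\|_2$ holds iff $\G$ is non-amenable.
This is Kesten's criterion, see \cite{Wo}.
\end{enumerate}

\begin{theorem}\label{thm:HS}
Every infinite finitely generated group $\G$ falls under exactly one of the following cases.
\begin{enumerate}
\item[(i)] Either $\beta_1^{(2)}(\G)>0$, or $\G$ is virtually $\Z$ or $\Z^2$.
Then $\la$ has an analytic $\Sc_2$-deformation which is singular at every real $t\ne0$.
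\item[(ii)] $\G$ is amenable and not virtually $\Z$ or $\Z^2$.
Then every $\Sc_2$-perturbation is equivalent to $\la\oplus\sigma$ with $\sigma$ singular,
and $\sigma\ne0$ occurs for perturbations of arbitrarily small size.
\item[(iii)] $\G$ is non-amenable and $\beta_1^{(2)}(\G)=0$.
Then every $\Sc_2$-perturbation equals $W\la W^*$ for a unitary $W\in1+\Sc_2$.
\end{enumerate}
In particular, all sufficiently small $\Sc_2$-perturbations of $\la$ are equivalent to $\la$
iff $\G$ is as in (iii).
\end{theorem}
\begin{proof}
By facts 1), 2) and Proposition \ref{prop:bounded}, the space $D_2$ contains an unbounded
function exactly for the groups in (i). Thus Theorem \ref{thm:singular} proves (i), and
Theorem \ref{thm:wave} applies in the other two cases.

Let $\G$ be amenable and let $\ep>0$. Normalized indicator functions of disjoint right
translates of F{\o}lner sets give orthonormal vectors $\xi_1,\xi_2,\ldots$ with
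$\sum_n\|\la(s)\xi_n-\xi_n\|\le\ep$ for all $s\in S$. The operator
\[V=1+\sum_n\langle\,\cdot\,,\xi_n\rangle(\xi_{n+1}-\xi_n)\]
is an isometry, and $P=1-VV^*$ is the projection onto $\C\xi_1$.
Conjugating the series termwise by $\la(s)$ shows that $[V,\la(s)]$ has trace norm at most $4\ep$.
The representation $\rho(g)=V\la(g)V^*+P$ is equivalent to the sum of $\la$ and the trivial
representation. Moreover
\[\rho(s)-\la(s)=[V,\la(s)]V^*+(1-\la(s))P\]
has trace norm at most $5\ep$. Since $\la$ has no nonzero fixed vector, $\rho$ is not
equivalent to $\la$. This proves (ii).

Statement (iii) is the usual consequence of $H^1(\G,\ell^2\G)=0$. It can also be read off from
the isometry $W$ of Theorem \ref{thm:wave}. The function
\[u(g)=\|\de_g-W\de_g\|=\|\rho(g)^{-1}\la(g)\de_e-W\de_e\|\]
lies in $D_2$ and tends to zero at infinity. Apply fact 3) to $\max(u-\ep,0)$ and let $\ep\to0$.
We get $u\in\ell^2\G$, which means that $1-W\in\Sc_2$.
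Thus $W$ is an isometry of Fredholm index zero, and so it is unitary.
\end{proof}

\subsection{Irreducible deformations}
Recall that a subgroup $Z\le\G$ is \emph{malnormal} if $hZh^{-1}\cap Z=\{e\}$ for all $h\notin Z$.

\begin{theorem}\label{thm:irr}
Let $1<p<\infty$. Assume that $g\in\G$ generates a proper malnormal subgroup, and that
$u(g^n)\to\infty$ as $n\to\infty$ for some $u\in D_p$.
Then $\la$ has an analytic $\Sc_p$-deformation $(\rho_t)$ such that $\rho_t$ is singular and
irreducible for every real $t\ne0$.
\end{theorem}
\begin{proof}
The functions $\Phi(\cdot,\de_x)$ are erasable by the proof of Theorem \ref{thm:singular}.
By Propositions \ref{prop:detect} and \ref{prop:baire}, it remains to show that
$\Psi(\cdot,\xi,\zeta)$ is erasable for all unit vectors $\xi,\zeta$. We do this with $C=2$.

Let $\al,\ep>0$ and let $V$ be unitary. Choose unit vectors $\xi_0,\zeta_0\in\C\G$ within
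$\al/4$ of $V\xi$ and $V\zeta$ respectively. Put $y=\xi_0^*\xi_0-\zeta_0^*\zeta_0$.
Since $\tau(y)=0$, the support $E$ of $y$ does not contain $e$.
An infinite proper malnormal subgroup has infinitely many conjugates, and they intersect
trivially in pairs. After replacing $g$ by a conjugate, we may therefore assume that
$\langle g\rangle\cap E=\emptyset$. By subadditivity we still have $|g^n|\to\infty$.

For $N,n\ge1$ consider
\[b=N^{-1/2}\sum_{i=1}^Ng^{in}.\]
We work in the group von Neumann algebra, and write $\|a\|_2=\tau(a^*a)^{1/2}$ and
$\|a\|_1=\tau(|a|)$. Let $h\in E$. By malnormality the $N^2$ elements $g^{-in}hg^{jn}$ are
distinct, so $\|b^*hb\|_2=1$.
The spectral measure of $g^n$ with respect to $\tau$ is the Haar measure on the circle,
and $b^*b$ is the $N$th Fej\'er kernel evaluated at $g^n$.
Let $q$ be the spectral projection of $g^n$ for the arc of measure $\gamma$ centered at $1$.
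Then $\|b(1-q)\|_2$ does not depend on $n$, and it tends to zero as $N\to\infty$.
By the Cauchy--Schwarz inequality,
\[\|b^*hb\|_1\le\|b^*hb\|_2\|q\|_2+\|b\|_2\|b(1-q)\|_2=\sqrt\gamma+\|b(1-q)\|_2.\]
Choosing first $\gamma$ small and then $N$ large, we obtain $\|b^*yb\|_1<\al^2/4$ for all $n$.

Now take $n$ so large that Proposition \ref{prop:rot} applies to $g_i=g^{in}$, with $F$ the union
of the supports of $\xi_0$ and $\zeta_0$. We get $K$ with $\|K\|\le2$ and $\ka(K)\le\ep$ such that
\[\xi_1:=e^K\xi_0=\xi_0b,\qquad\zeta_1:=e^K\zeta_0=\zeta_0b.\]
Let $\xi_1=v|\xi_1|$ and $\zeta_1=w|\zeta_1|$ be the polar decompositions.
By the Powers--St{\o}rmer inequality,
\[\|wv^*\xi_1-\zeta_1\|_2^2\le\big\||\xi_1|-|\zeta_1|\big\|_2^2
\le\|\xi_1^*\xi_1-\zeta_1^*\zeta_1\|_1=\|b^*yb\|_1<\al^2/4.\]
By Kaplansky's density theorem, $wv^*$ is a strong limit of operators $\la(a)$ with $a$ in the
unit ball of $C^*(\G)$. Hence $\Psi(\la,\xi_1,\zeta_1)<\al/2$.
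The path $U(t)=e^{tK}$ then satisfies $\Psi(V^*\rho^U_1V,\xi,\zeta)<\al$, as required.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Free groups and surface groups}\label{sec:free}
Let $\G$ be a non-abelian free group of finite rank acting on its Cayley tree, or the
fundamental group of a closed orientable hyperbolic surface acting on the hyperbolic plane.
Let $g$ generate a maximal cyclic subgroup. This subgroup is proper and malnormal.
Fix a point $o$ on the axis of $g$. For a point $z$, let $t(z)$ be the signed distance from $o$
to the projection of $z$ on the axis. Put
\[u(x)=\log\big(2+|t(x^{-1}o)|\big),\qquad x\in\G.\]
Clearly $u(g^n)\to\infty$. We claim that $u\in D_p$ for every $p>1$.

On the tree, the function $\log(2+|t|)$ varies only along the edges of the axis.
So the claim follows from $\sum n^{-p}<\infty$.
In the plane, let $r$ be the signed distance to the axis. The metric is $dr^2+\cosh^2r\,dt^2$,
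and the gradient of $\log(2+|t|)$ has length at most $\big((2+|t|)\cosh r\big)^{-1}$.
This bound changes by a bounded factor on balls of fixed radius, and the distance between
$x^{-1}o$ and $(sx)^{-1}o$ is bounded. Hence
\[\|\nabla u\|_p^p\le C\iint(2+|t|)^{-p}(\cosh r)^{1-p}\,dr\,dt<\infty.\]

By Theorem \ref{thm:irr}, for each $p>1$ the regular representation of $\G$ has an analytic
$\Sc_p$-deformation which is irreducible and disjoint from $\la$ at every nonzero parameter.
For $p=2$ this gives a negative answer to the question in \cite[Remark 6.5]{GT}.

\subsection{Free abelian groups}
Let $\G=\Z^d$. The unbounded function $\log\log(3+\|x\|)$ lies in $D_p$ when $p\ge d$ and $p>1$.
For these $p$, Theorem \ref{thm:singular} gives an analytic family of commuting $d$-tuples of
unitaries whose joint spectral measure is singular for all $t\ne0$.
For $d\ge3$ and $p=2$ we are in case (ii) of Theorem \ref{thm:HS}.
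These thresholds agree with the known ones \cite{Ka,V1}.

\subsection{Lattices in rank one Lie groups}
Let $\G$ be a cocompact lattice in $\mathrm{SO}(n,1)$ with $n\ge3$, or in $\mathrm{Sp}(n,1)$
with $n\ge2$. Put $Q=n-1$ in the first case and $Q=4n+2$ in the second.
By Pansu's computation of the first $\ell^p$-cohomology \cite{Pa},
the finitely supported functions are dense in $D_p$ iff $p\le Q$.
The inequality in Proposition \ref{prop:bounded}(c) holds for all $p$, because $\G$ is non-amenable.
Note also that $Q\ge2$, and that $\Sc_p\subseteq\Sc_2$ for $p\le2$.
Theorems \ref{thm:singular} and \ref{thm:wave} therefore show that $\la$ has a singular
$\Sc_p$-perturbation iff $p>Q$.
In particular, such perturbations exist for some groups with Kazhdan's property (T).

\end{document}
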